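\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-1}

\begin{document}

\title{Soliton multi-comb with bounded thermal crosstalk in a crystalline microresonator stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically how an arbitrary number of soliton combs can be started and kept in a monolithic MgF$_2$ resonator stack without servo loops. Each resonator is held by an auxiliary tone on the slope of a second mode. In an exactly solvable thermoelastic model of the rod we prove, under an explicit condition on the absorbed powers, that no resonance ever moves by more than two thirds of the auxiliary linewidth. The bound is independent of the number of combs, their spacing and the distance to the heat sink. After the auxiliary powers are trimmed, the stationary crosstalk vanishes.
\end{abstract}

\maketitle

Dissipative Kerr solitons \cite{Herr:14,Review:26} turn a continuously pumped microresonator into a coherent frequency comb with a microwave line spacing. Two such combs with close repetition rates map an optical spectrum onto radio frequencies \cite{Suh:16,Dutt:18}, and further combs give access to multidimensional spectroscopy and to ranging with an extended ambiguity range \cite{Lucas:18}. A natural way to obtain many matched resonators is to cut them on one crystalline rod. Pavlov \textit{et al.} \cite{Pavlov:17} made a stack of five MgF$_2$ resonators with a free spectral range (FSR) of $12.1$~GHz and observed solitons in three of them. They operated two together, with an FSR difference of $1.62$~MHz. This state lasted only about $30$~s, because the heat released in one resonator pushed the other out of its soliton range. On the basis of finite element modelling they suggested a wider spacing, a second heat sink or active stabilization.

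Later sources placed several combs in a single resonator, using counter-propagating waves \cite{Yang:17} or different spatial modes \cite{Lucas:18}. In Ref.~\cite{Lucas:18} three combs were generated in MgF$_2$, and a dual comb was kept for over $12$~hours with a Pound-Drever-Hall lock. There the number of combs is limited by the available mode families. Thermal control of an individual resonator is also well developed. A blue-detuned auxiliary laser locks thermally to a second mode \cite{Carmon:04} and replaces the heat lost when solitons form \cite{Zhang:19,Zhou:19}. An orthogonally polarized part of the pump can play the same role \cite{Tan:26}, and feedback to a microheater has kept a soliton for four days \cite{Beals:26}. These works, like the stability theory of Ref.~\cite{Leshem:21}, treat one resonator. In a stack every compensating heat source also acts on all the other resonators, through diffusion and through long-range elastic strain. We know of no earlier result which guarantees that the running combs survive when a further one is started.

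In this Letter, we derive such a guarantee for any number $N$ of resonators. We first solve the thermoelastic problem for the rod and find that all its thermal modes enter the crosstalk with positive weights. A stack with auxiliary tones therefore moves down the gradient of a single potential. This yields a nonlinear bound on all $N$ resonance shifts, valid at all times, in which the crosstalk coefficients do not appear. We then show that the $N$-comb state is reached by starting the combs in turn, and we give an $N$-independent condition for its stability at finite photon lifetime. The work is analytical, and no experiment or simulation is reported.

We model the stack as a cylinder of radius $R$ and length $L$, cut along the optical axis, and neglect the height of the protrusions. The side surface is stress-free and thermally insulated. The heat capacity per unit volume is $C$, the conductivities are $\kappa_r,\kappa_z$, and the expansion coefficients are $\alpha_r,\alpha_z$. Elasticity is quasi-static and is taken to be isotropic about the axis. At the heat sink, $z=0$, we use the idealized conditions $T=u_r=\sigma_{zz}=0$ for the temperature rise, displacement and stress. The other end is either insulated and guided, $\partial_zT=u_z=\sigma_{rz}=0$, or attached to a second sink.

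Resonator $j$, located at $z_j$, releases the heat power $P_j$ with a normalized profile $\rho(r)\chi_j(z)$. The axial profiles do not overlap and have an effective width of at least $w$, that is, $\int\chi_j^2dz\le1/w$. The radial profile is a skin layer of depth $b$, $\rho\propto I_0(r/b)$. As in Ref.~\cite{Pavlov:17}, the red shift of a resonance of frequency $f$ is
\begin{align}
\theta_j=f\left(\frac{\beta}{n}\langle T\rangle_j+\frac{\langle u_r(R)\rangle_j}{R}\right),
\label{eq:shift}
\end{align}
where $n$ is the refractive index, $\beta=dn/dT\ge0$, and the brackets denote averaging over the profile.

We expand the temperature in thermal modes, as is done for single resonators \cite{Matsko:07,Pavlov:23}:
\begin{align}
T=\sum_{m\ge1,\,l\ge0}T_{ml}\frac{J_0(q_lr)}{J_0(q_lR)}\sin k_mz,\qquad
\dot T_{ml}=-\lambda_{ml}T_{ml}+\frac{2o_l}{\pi R^2LC}\sum_j\chi_{jm}P_j .
\label{eq:modes}
\end{align}
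Here $J_1(q_lR)=0$ with $q_0=0$, and $k_m=(m-\frac12)\pi/L$ for one sink or $m\pi/L$ for two. The decay rates are $\lambda_{ml}=(\kappa_rq_l^2+\kappa_zk_m^2)/C$. The overlaps with the heat source are $\chi_{jm}=\int\chi_j\sin k_mz\,dz$ and $o_l=1/(1+q_l^2b^2)$.

The expansion caused by one mode, $T=J_0(qr)\sin kz$, is found in two steps. First we enclose the rod in a rigid frictionless sleeve and set
\begin{align}
u_r=\frac Xq J_1(qr)\sin kz,\qquad u_z=-\frac Zk J_0(qr)\cos kz .
\end{align}
Both $u_r$ and $\sigma_{rz}$ are proportional to $J_1(qr)$, so they vanish on the sleeve as required. Let $c_{ij}$ be the elastic constants, $\Gamma_1=(c_{11}+c_{12})\alpha_r+c_{13}\alpha_z$, $\Gamma_3=2c_{13}\alpha_r+c_{33}\alpha_z$ and $\eta=q^2/k^2$. We write the stress on the sleeve as $\sigma_{rr}=-pT$. Hooke's law at $r=R$, the axial equilibrium and the radial equilibrium then reduce to
\begin{align}
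c_{11}X+c_{13}Z=\Gamma_1-p,\qquad c_{13}X+c_{33}Z=\Gamma_3-\eta p,\qquad c_{44}(X+\eta Z)=\eta p .
\end{align}
These equations also cover $q=0$, where $u_r=0$. Eliminating $X$ and $Z$, we obtain
\begin{align}
p=\frac{(c_{33}\Gamma_1-c_{13}\Gamma_3)+\eta\,(c_{11}\Gamma_3-c_{13}\Gamma_1)}
{c_{33}-2c_{13}\eta+c_{11}\eta^2+\eta\,(c_{11}c_{33}-c_{13}^2)/c_{44}} .
\label{eq:p}
\end{align}
The denominator is positive, since elastic stability requires $c_{11}c_{33}>c_{13}^2$. Thus $p>0$ for every mode if
\begin{align}
c_{13}/c_{11}<\Gamma_3/\Gamma_1<c_{33}/c_{13}.
\label{eq:material}
\end{align}
For MgF$_2$ we take $(c_{11},c_{12},c_{13},c_{33})\approx(140,89,63,205)$~GPa and $(\alpha_r,\alpha_z)=(8.9,13.7)\times10^{-6}$~K$^{-1}$ \cite{Crystran}. Condition (\ref{eq:material}) then reads $0.45<1.35<3.25$.

Second, we remove the sleeve. This amounts to applying the outward traction $pT(R,z)$ to an isothermal rod, and it gives $u_r(R,z)=Y(k)\,p\,T(R,z)$. The compliance $Y(k)$ is positive, because the work of the traction equals twice the strain energy and no work is done at the ends. Hence all the weights
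\begin{align}
g_{ml}=\frac{2fo_l}{\pi R^2LC}\left(\frac{\beta o_l}{n}+\frac{Y(k_m)\,p(q_l^2/k_m^2)}{R}\right)
\end{align}
are positive. In the variables $x_{ml}=\pi R^2LC\sqrt{g_{ml}}\,T_{ml}/(2o_l)$, Eqs.~(\ref{eq:shift}) and (\ref{eq:modes}) become
\begin{align}
\dot x=-Ax+BP,\qquad \theta=B^{\mathsf T}x,
\label{eq:system}
\end{align}
with $A=\mathrm{diag}(\lambda_{ml})$ and $B_{ml,j}=\sqrt{g_{ml}}\,\chi_{jm}$. The crosstalk matrix at the Laplace frequency $s$ is $K(s)=B^{\mathsf T}(s+A)^{-1}B$. The same operator $B$ describes the heating and the readout, so the stack is a relaxation system in the sense of Willems \cite{Willems:72}. For thermorefraction alone this is evident. For thermal expansion, which is nonlocal and dominates the slow response of MgF$_2$, it rests on the sign of Eq.~(\ref{eq:p}).

The norm of $B$ does not grow with the stack. Since the $\chi_j$ do not overlap, Parseval's identity gives $\sum_m(\sum_j\chi_{jm}v_j)^2\le L|v|^2/(2w)$ for any real vector $v$. Therefore
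\begin{align}
\|B\|^2\le M\equiv\frac{f}{\pi R^2Cw}\,\sup_k\sum_lo_l\left(\frac{\beta o_l}{n}+\frac{Y(k)\,p(q_l^2/k^2)}{R}\right),
\label{eq:M}
\end{align}
and $M$ is independent of $N$, $L$ and the positions $z_j$. To see that it is finite, note that $q_l\ge\pi l/R$ and $p\le\mathrm{const}/(1+\eta)$, so that $\sum_lp\le\mathrm{const}\,(1+kR)$. Also, $Y$ does not exceed the compliance of a softer isotropic rod. The classical solution \cite{Timoshenko} gives the latter as $2(1-\nu^2)R/\{E[y^2I_0^2(y)/I_1^2(y)-y^2-2(1-\nu)]\}$, with $y=kR$, Young's modulus $E$ and Poisson's ratio $\nu$. This is at most $\mathrm{const}/(1+kR)$.

The size of the uncompensated crosstalk can be estimated from the long-wave modes, $l=0$ and $kR\ll1$, for which $Yp/R\to\alpha_r$. With one sink they sum to
\begin{align}
K_{ij}(0)\approx\frac{f(\alpha_r+\beta/n)}{\pi R^2\kappa_z}\min(z_i,z_j).
\label{eq:static}
\end{align}
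For $R=2.84$~mm, $f=193$~THz, $\kappa_z=21$~W/(m\,K) and $\beta/n=0.65\times10^{-6}$~K$^{-1}$, the prefactor is $3.5$~MHz/(mW\,mm). Two resonators $280$~$\mu$m apart, each absorbing $50$~mW, then acquire a relative shift of $48$~MHz. This agrees, without fitting, with the $50$~MHz computed and the $30-50$~MHz observed in Ref.~\cite{Pavlov:17}. With two sinks, $\min(z_i,z_j)$ is replaced by $z_i(L-z_j)/L$ for $z_i\le z_j$. This is about $Nd/4$ at the center of a rod filled with pitch $d$. For a rod cooled through its ends, the stationary crosstalk thus grows with both the number of resonators and their spacing.

We now add to each resonator an auxiliary tone, tuned to the blue half-maximum point of a broader mode with half-width $\gamma$ (in Hz). We assume that this mode has the same heating profile and thermal shift as the soliton mode, that it is optically linear, and that the two modes interact only through heat. From here on, $x$, $\theta$ and the heat are counted from the stationary state in which only the auxiliary tones are on. A tone which deposits the bias heat $\bar P_j$ at $\theta_j=0$ deposits $\bar P_j\ell(\theta_j)$ after a shift, where
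\begin{align}
\ell(\theta)=\frac{2}{1+(1+\theta/\gamma)^2}.
\end{align}
We fix a power $P_0$ and the window $-\gamma\le\theta\le\theta_+\equiv4\gamma/3$. A resonator is called \textit{held} if its excess heat is a nonincreasing function $F_j(\theta_j)$ on the window, with $F_j(0)=0$ and $|F_j|\ge P_0|\ell-1|$. An unpumped resonator with $\bar P_j\ge P_0$ is held, since then $F_j=\bar P_j(\ell-1)$. For a held resonator the function $\Phi_j(\theta)=-\int_0^\theta F_j\,d\theta'$ is convex, and
\begin{align}
\Phi_j(\theta)\ge\Phi(\theta)\equiv P_0\left(\theta-2\gamma\arctan\frac{\theta}{2\gamma+\theta}\right)\ge0 .
\end{align}
At the edges of the window, $\Phi(-\gamma)=(\pi/2-1)P_0\gamma\approx0.5708P_0\gamma$ and $\Phi(\theta_+)\approx0.5723P_0\gamma$. For $-\gamma\le\theta<0$ we also have $\Phi>P_0\theta^2/(2\gamma)$, because $\ell-1+u=u^2(1+u)\ell/2$ with $u=\theta/\gamma$. The potential of the stack is
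\begin{align}
H(x)=\tfrac12x^{\mathsf T}Ax+\sum_j\Phi_j(\theta_j).
\end{align}

Suppose that all resonators are held and that a comb is started in resonator $i$ by the usual laser scan \cite{Herr:14}. The excess heat is
\begin{align}
P_j=F_j(\theta_j)+\delta_{ij}h(\theta_i,t)+\xi_j(t).
\label{eq:heat}
\end{align}
Here $h\ge0$ is the mean heat of the pumped mode on its current branch, with $h(\theta,0)=0$. The terms $\xi_j$ collect all departures from the mean quasi-static laws, such as chaotic fluctuations and the lag of the optical fields. We take $F_j$ and $h$ to be Lipschitz in $\theta$, and $h$ to be piecewise smooth in $t$ with finitely many jumps.

The scan has two stages. For $t<t_1$ the pump enters the resonance from the blue side, and $h$ is nondecreasing in $t$ at each fixed $\theta$ and does not exceed $W$. (Beyond the end of the branch, $h$ is continued by its last value.) At an arbitrary moment $t_1$ the field collapses into solitons, and $h$ jumps to any other function with values in $[0,W]$. Afterwards $h$ may decrease freely, for example when solitons are removed by backward tuning \cite{Guo:17}. Its further increases, jumps included, are limited by $\int_{t>t_1}\sup_\theta\max(\partial_th,0)\,dt\le W'$. Neither $t_1$ nor the number of solitons has to be known.

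Our main result is the following. \textit{Let $\varepsilon>0$ satisfy $\varepsilon\ge H|_{t=0}+\frac M4\int_0^\infty|\xi|^2dt$, and suppose that}
\begin{align}
H_*\equiv\varepsilon+W\left(\frac{4\gamma}{3}+\sqrt{\frac{2\gamma\varepsilon}{P_0}}\right)+\frac{7\gamma}{3}W'<\left(\frac\pi2-1\right)P_0\gamma .
\label{eq:condition}
\end{align}
\textit{Then, for any $N$, $L$ and positions $z_j$, and at all times,}
\begin{align}
\sum_{j=1}^N\Phi(\theta_j)\le H_*,\qquad\text{\textit{and hence}}\qquad-\gamma<\theta_j<\frac{4\gamma}{3}\quad\text{\textit{for every }}j .
\label{eq:bound}
\end{align}

To prove this, it suffices to establish the first inequality up to the first moment at which some $\theta_j$ reaches an edge of the window. Since $\Phi>H_*$ at both edges, that moment then never comes. For a constant $\theta_r$ define
\begin{align}
U(x,t)=H(x)-\int_{\theta_r}^{\theta_i}h(\theta,t)\,d\theta .
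\end{align}
Whatever $\theta_r$ is, Eqs.~(\ref{eq:system}) and (\ref{eq:heat}) take the form $\dot x=-\nabla U+B\xi$. By Eq.~(\ref{eq:M}),
\begin{align}
\frac{dU}{dt}=-|\nabla U|^2+\nabla U\cdot B\xi+\partial_tU\le\frac M4|\xi|^2-\int_{\theta_r}^{\theta_i}\partial_th\,d\theta .
\label{eq:dU}
\end{align}
Jumps of $h$ contribute in the same way as the last term, because $x$ is continuous. We choose $\theta_r$ separately in the two stages so as to control the sign of this term. Let $\varepsilon(t)=H|_{t=0}+\frac M4\int_0^t|\xi|^2dt'\le\varepsilon$.

In the first stage we take $\theta_r=-a$, where $a=\min(\gamma,\sqrt{2\gamma\varepsilon/P_0})$. As long as $\theta_i\ge-a$, the contribution of $\partial_th$ to Eq.~(\ref{eq:dU}) is nonpositive, so $U\le\varepsilon(t)$. If $a=\gamma$, this covers the whole window. If $a<\gamma$, then $\Phi(-a)>\varepsilon$, so $\theta_i$ starts above $-a$. It cannot reach $-a$, since there we would have $U=H\ge\Phi(-a)>\varepsilon$. Throughout the first stage, therefore,
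\begin{align}
H\le\varepsilon(t)+W(\theta_i+a)\le H_* .
\label{eq:stage1}
\end{align}
In the second stage we take $\theta_r=\theta_+$, so that $U=H+\int_{\theta_i}^{\theta_+}h\,d\theta\ge H$. Immediately after the collapse, Eq.~(\ref{eq:stage1}) gives
\begin{align}
U\le\varepsilon(t_1)+W(\theta_i+a)+W(\theta_+-\theta_i)=\varepsilon(t_1)+W(\theta_++a).
\end{align}
Decreases of $h$ now lower $U$, and its increases raise $U$ by at most $(\theta_++\gamma)W'$ in total. Thus $\sum_j\Phi(\theta_j)\le H\le U\le H_*$, which proves Eq.~(\ref{eq:bound}).

For small $\varepsilon$ and $W'$, condition (\ref{eq:condition}) reduces to $P_0>2.34\,W$. This is within a factor $2.34$ of the least possible bias. Indeed, a sustained heat $W$ in a single resonator with bias $P_0<W$ produces a shift of at least $K_{11}(0)(W-P_0)$, which grows without limit with the distance to the sink.

To repeat the procedure, we must return the new comb to the held class. Let its pump stop at the red detuning $\Delta_i$, counted from the resonance at $\theta_i=0$. We choose $\Delta_i$ so that the interval $[\Delta_i-\theta_+,\Delta_i+\gamma]$ lies in the soliton stability range, and we make the usual assumption that solitons follow their branch while the detuning remains in this range. The heat is then $h=S(\theta)\le W$. We assume that $S$ is nonincreasing and that $S(\theta_+)\ge0.6S_0$, where $S_0=S(0)$. Both properties hold for the soliton law $S\propto\sqrt{\Delta_i-\theta}$ \cite{Herr:14} when $\Delta_i\ge2.1\gamma$.

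We start with biases $\bar P_j=P_0+W$, and after the scan we lower $\bar P_i$ monotonically, at any rate, by $S_0$. The excess heat becomes
\begin{align}
F_i'=\bar P_i(\ell-1)+S-S_0\ell=(\bar P_i-S_0)(\ell-1)+(S-S_0).
\end{align}
Both terms on the right are nonincreasing and vanish at $\theta=0$, and $\bar P_i-S_0\ge P_0$. The resonator is therefore held again, and we denote the new potential by $H'$. The trimming is a further decrease of $h$ in the second stage, from $S$ to $S-S_0\ell$, so it preserves $U\le H_*$. Although $h$ may now be negative, during the trimming we have
\begin{align}
U\ge H+\int_{\theta_i}^{\theta_+}(S-S_0\ell)\,d\theta=H'+\int_0^{\theta_+}(S-S_0\ell)\,d\theta\ge H',
\end{align}
because the mean of $\ell$ over $[0,\theta_+]$ is $\frac32\arctan\frac25<0.6$. Hence $H'\le H_*$, and Eq.~(\ref{eq:bound}) remains valid.

Once the optical transients are over ($\xi=0$), the motion is $\dot x=-\nabla H'$. Convexity of the $\Phi_j$ gives $H'\le x\cdot\nabla H'-\lambda_{10}|x|^2/2\le|\nabla H'|^2/(2\lambda_{10})$, where $\lambda_{10}$ is the smallest thermal decay rate. After a waiting time $\tau$, therefore,
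\begin{align}
H'\le H_*\,e^{-2\lambda_{10}\tau}.
\label{eq:decay}
\end{align}
The next comb can then be started with the same $\varepsilon$. By induction, \textit{all $N$ combs can be started in turn without any running soliton leaving its stability range}. A scan that yields no soliton is harmless, since switching its pump off is an allowed decrease of $h$, and it can be repeated.

The final state is $x=0$, so the temperature field is exactly that which existed before any comb was started. The detunings, the FSR differences and the resulting radio-frequency combs do not depend on how many other combs are running. The loss of one comb from this state does not spread either. Suppose that a heat $D(\theta_i)\in[0,W]$ suddenly disappears, with $\xi=0$. Then $H+\int_0^{\theta_i}D\,d\theta$ starts from zero and cannot increase. Thus $H\le W\gamma<H_*$, and all resonances stay in the window.

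Strong thermal feedback combined with a finite photon lifetime can cause self-oscillation \cite{Leshem:21}, so we test the final state without the quasi-static approximation. Linearizing the equation $\dot\psi=-2\pi[\gamma-i(\gamma+\theta_j)]\psi+\mathrm{const}$ for the auxiliary field, we find the heat response $-G_j(s)\theta_j$ with
\begin{align}
G_j(s)=\frac{\bar P_j}{\gamma}\,\mathcal L\!\left(\frac{s}{2\pi\gamma}\right)+G_j^{\rm sol}(s),\qquad \mathcal L(\zeta)=\frac{2}{\zeta^2+2\zeta+2}.
\end{align}
Here $\bar P_j\in[P_0,P_0+W]$ is the trimmed bias, and $G_j^{\rm sol}$ is the full linear response of the soliton heat to the detuning. We assume that at fixed temperature the solitons have no modes with $\mathrm{Re}\,s\ge0$ other than translations, which do not change the heat. \textit{The coupled stack then has no other such modes either, for any $N$, provided that}
\begin{align}
\sup_{\mathrm{Re}\,s\ge0}|G_j^{\rm sol}(s)|<\frac{P_0}{3\gamma}\quad\text{\textit{for every }}j,\qquad (P_0+W)M<\frac{3\pi}{2}\gamma^2 .
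\label{eq:stability}
\end{align}

Any other such mode would have $\theta\ne0$ and satisfy $\theta=-KG\theta$, where $G=\mathrm{diag}(G_j)$. We exclude it by combining passivity at low frequencies with small gain at high frequencies, a method known in control theory \cite{Griggs:07}. On the half-disc $|\zeta|\le1$, $\mathrm{Re}\,\zeta\ge0$, the function $\mathrm{Re}\,\mathcal L$ is harmonic. On the diameter $\zeta=i\omega$ it equals $2(2-\omega^2)/(4+\omega^4)\ge2/5$. On the arc it equals $(4c^2+4c+2)/(8c^2+12c+5)>1/3$, where $c=\mathrm{Re}\,\zeta$. Hence $\mathrm{Re}\,G_j>0$ on the half-disc, and $v=G\theta$ obeys $\mathrm{Re}\,v^\dagger\theta>0$. This contradicts
\begin{align}
\mathrm{Re}\,v^\dagger\theta=-\mathrm{Re}\,(Bv)^\dagger(s+A)^{-1}Bv\le0 .
\end{align}
In the whole right half-plane $|\mathcal L|\le1$, by the maximum principle and $|\mathcal L(i\omega)|^2=4/(4+\omega^4)$. Outside the half-disc we also have $\|K\|\le M/|s|\le M/(2\pi\gamma)$. There $\|KG\|\le2(P_0+W)M/(3\pi\gamma^2)<1$, so again there is no solution.

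As an illustration, we take the radius of Ref.~\cite{Pavlov:17} with $C=3.2\times10^6$~J/(m$^3$K), and assume $b=3$~$\mu$m, $w=15$~$\mu$m and $L=10$~mm. The first term in Eq.~(\ref{eq:M}) dominates and is close to $f\beta/(4\pi nRCbw)$, and we round the total up to $M=3\times10^{13}$~Hz/J. We further assume $W=10$~mW, $W'=1$~mW, and fluctuations of $1$~mW rms lasting $1$~ms. These contribute $7.5$~mW\,MHz to $\varepsilon$, and we set $\varepsilon=8$~mW\,MHz. For $P_0=40$~mW and $\gamma=3$~MHz, the two sides of Eq.~(\ref{eq:condition}) are $66.0$ and $68.5$~mW\,MHz. By Eq.~(\ref{eq:decay}), a pause of $16$~s between scans is enough, and the second inequality of Eq.~(\ref{eq:stability}) holds with a margin of $28$.

Every resonance in this example stays between $-3$ and $+4$~MHz of its nominal position, however many combs are started. For comparison, the soliton range extends to a detuning of $\pi^2\mathcal P/16$ linewidths, where $\mathcal P$ is the pump power in units of the parametric threshold \cite{Herr:14}. This is $25$~MHz for a $200$~kHz linewidth and $\mathcal P=200$. Without the auxiliary tones, each milliwatt left by a new comb $5$~mm from the sink would displace its neighbors by $17$~MHz according to Eq.~(\ref{eq:static}), and these shifts would add up.

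The scheme costs one auxiliary tone per resonator, and the auxiliary mode must absorb several times $W$ while remaining optically linear. The total heat grows with $N$, so in practice the stack is limited by the admissible temperature rise and by access for the couplers. Our starting point is the state with all auxiliary tones locked. The model leaves out the in-plane elastic anisotropy of the tetragonal crystal, photoelasticity, cross-phase modulation, trimming errors, and drifts of the lasers and of the heat sink. The result is thus a guarantee against crosstalk within the stated model. It does not replace the measured comb numbers and lifetimes of Refs.~\cite{Lucas:18,Beals:26}, and it remains to be tested experimentally.

In conclusion, we have solved the thermoelastic crosstalk problem for a crystalline resonator stack and shown that its dynamics has a gradient form. An auxiliary bias of a few times the peak heat of one comb then confines all resonances to a window of $7/6$ auxiliary linewidths, independently of the size of the stack. The combs can be started one after another, the resulting state is stable and free of stationary crosstalk, and the loss of one comb leaves the others running. Within the model, this removes the mechanism that restricted the stack to two combs and half a minute of operation, and it opens a route to monolithic multi-comb sources for spectroscopy and ranging.

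\begin{thebibliography}{99}
\bibitem{Herr:14} T. Herr \textit{et al.}, ``Temporal solitons in optical microresonators,'' Nat. Photonics \textbf{8}, 145 (2014).
\bibitem{Review:26} T. Herr, A. Tikan, and T. J. Kippenberg, ``Frequency combs and coherent dissipative structures in nonlinear optical microresonators,'' arXiv:2604.05897 (2026).
\bibitem{Suh:16} M.-G. Suh, Q.-F. Yang, K. Y. Yang, X. Yi, and K. J. Vahala, ``Microresonator soliton dual-comb spectroscopy,'' Science \textbf{354}, 600 (2016).
\bibitem{Dutt:18} A. Dutt \textit{et al.}, ``On-chip dual-comb source for spectroscopy,'' Sci. Adv. \textbf{4}, e1701858 (2018).
\bibitem{Lucas:18} E. Lucas \textit{et al.}, ``Spatial multiplexing of soliton microcombs,'' Nat. Photonics \textbf{12}, 699 (2018).
\bibitem{Pavlov:17} N. G. Pavlov \textit{et al.}, ``Soliton dual frequency combs in crystalline microresonators,'' Opt. Lett. \textbf{42}, 514 (2017); arXiv:1612.07044.
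\bibitem{Yang:17} Q.-F. Yang, X. Yi, K. Y. Yang, and K. Vahala, ``Counter-propagating solitons in microresonators,'' Nat. Photonics \textbf{11}, 560 (2017).
\bibitem{Carmon:04} T. Carmon, L. Yang, and K. J. Vahala, ``Dynamical thermal behavior and thermal self-stability of microcavities,'' Opt. Express \textbf{12}, 4742 (2004).
\bibitem{Zhang:19} S. Zhang \textit{et al.}, ``Sub-milliwatt-level microresonator solitons with extended access range using an auxiliary laser,'' Optica \textbf{6}, 206 (2019).
\bibitem{Zhou:19} H. Zhou \textit{et al.}, ``Soliton bursts and deterministic dissipative Kerr soliton generation in auxiliary-assisted microcavities,'' Light Sci. Appl. \textbf{8}, 50 (2019).
\bibitem{Tan:26} H. Tan \textit{et al.}, ``Thermally accessible broadband soliton microcombs in silicon carbide enabled by dynamic polarization control,'' arXiv:2603.14044 (2026).
\bibitem{Beals:26} G. J. Beals \textit{et al.}, ``Kerr soliton generation in ultra-compact photonic devices,'' arXiv:2606.18067 (2026).
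\bibitem{Leshem:21} A. Leshem, Z. Qi, T. F. Carruthers, C. R. Menyuk, and O. Gat, ``Thermal instabilities, frequency-comb formation, and temporal oscillations in Kerr microresonators,'' Phys. Rev. A \textbf{103}, 013512 (2021).
\bibitem{Matsko:07} A. B. Matsko, A. A. Savchenkov, N. Yu, and L. Maleki, ``Whispering-gallery-mode resonators as frequency references. I. Fundamental limitations,'' J. Opt. Soc. Am. B \textbf{24}, 1324 (2007).
\bibitem{Pavlov:23} V. I. Pavlov \textit{et al.}, ``Microresonator effective thermal parameters definition via thermal modes decomposition,'' Photonics \textbf{10}, 1131 (2023).
\bibitem{Crystran} Crystran Ltd., magnesium fluoride data sheet.
\bibitem{Willems:72} J. C. Willems, ``Dissipative dynamical systems. Part II: Linear systems with quadratic supply rates,'' Arch. Ration. Mech. Anal. \textbf{45}, 352 (1972).
\bibitem{Timoshenko} S. P. Timoshenko and J. N. Goodier, \textit{Theory of Elasticity}, 3rd ed. (McGraw-Hill, 1970).
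\bibitem{Guo:17} H. Guo \textit{et al.}, ``Universal dynamics and deterministic switching of dissipative Kerr solitons in optical microresonators,'' Nat. Phys. \textbf{13}, 94 (2017).
\bibitem{Griggs:07} W. M. Griggs, B. D. O. Anderson, and A. Lanzon, ``A `mixed' small gain and passivity theorem in the frequency domain,'' Syst. Control Lett. \textbf{56}, 596 (2007).
\end{thebibliography}

\end{document}
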